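\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{\mathsf{K}}
\def\epsilon{\varepsilon}

\begin{document}

\title{Stability threshold of helicoidal phononic crystals driven by traveling torsional waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the parametric stability of an infinite helicoidal phononic crystal whose contact stiffness is modulated by a traveling wave. For every modulation profile and depth we find a threshold frequency above which the chain is stable. For a sinusoidal profile, a supersonic modulation is stable if and only if it reaches this threshold, which we bracket in closed form to within 4.1\% at every depth. In contrast to a nondispersive continuum, slow modulations are not safe: all sufficiently slow ones are unstable, whatever their depth, and at small depth all but finitely many frequencies below the threshold are unstable. Exceptions do occur. We exhibit an isolated stable sonic frequency at small depth and a stable subsonic window at large depth.
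\end{abstract}

\maketitle

\section{Introduction}

Phononic crystals whose stiffness varies in space and time can convert frequencies and transmit sound nonreciprocally \cite{Trainiti,Wang,Nassar}. The modulation also supplies energy, so a steady response is available only where parametric resonance is avoided. For a nondispersive continuum, the classical picture is that of Cassedy and Oliner \cite{CO,Cassedy}: a modulation traveling below the sonic range gives stable interactions, and one traveling above it gives unstable ones.

Less is known for lattices. Li, Chong, Yang, Kevrekidis and Daraio \cite{Li} introduced helicoidal phononic crystals (HPCs), chains of cylinders in which a torsional wave modulates the contact stiffness. They obtained an approximate stability condition for spatially uniform modulation. For traveling modulation they had no analytical condition and computed Floquet multipliers numerically. Uniform modulation has since been analyzed in detail \cite{Kim,Chong}. For traveling modulation, Kruss and Paulose \cite{Kruss} computed the complex bands of the chain considered here near the sonic limit. Melkani and Paulose \cite{Melkani} introduced a space-time Floquet matrix and derived selection rules, which are necessary conditions for resonance at vanishing depth. Wu and Yousefzadeh \cite{Wu} charted finite chains with modulated grounding springs, numerically and by perturbation theory, and found wide stable regions at low frequency. Amplification of entire bands is treated in Ref.~\cite{Kauffman}. To our knowledge, no necessary and sufficient stability condition is available for a traveling modulation of finite depth.

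Here we derive such a condition for all supersonic sinusoidal modulations, and we show that the subsonic range is largely unstable. Our main observation is that, outside a discrete set of modulation frequencies, stability confines the number of negative eigenvalues of the harmonic balance matrix to two consecutive values over the whole wavenumber--frequency plane. This accounts for resonances of all orders at once. We build on the matrix of Ref.~\cite{Melkani}, on the idea of Krein's central stability zone \cite{YS}, and on the three-term recurrence mechanism behind Ince's theorem that the gaps of the Mathieu equation are open \cite{MW}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:fast} establishes stability above a threshold, Sec.~\ref{sec:sin} shows that the threshold is sharp, and Sec.~\ref{sec:slow} treats slow modulations. The results are labeled (A)--(E). Section~\ref{sec:app} applies them to the choice of a gate frequency, and Sec.~\ref{sec:end} lists what remains open. Three longer proofs are placed in the appendices.

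\section{Model}\label{sec:model}

We use the linearized HPC model of Ref.~\cite{Li}, scaled so that the mass and the mean stiffness equal one:
\begin{equation}\label{eq:eom}
\ddot u_n=K_{n+1}(u_{n+1}-u_n)-K_n(u_n-u_{n-1}),\qquad K_n(t)=\kappa(qn-\Omega t),\qquad n\in\Z .
\end{equation}
The profile $\kappa$ is positive, continuous and $2\pi$-periodic, with Fourier coefficients $\kappa_l$ and $\kappa_0=1$. The modulation wavenumber is $q=2\pi P/N\in[0,\pi]$, with $P$ and $N$ coprime. Reference~\cite{Li} considered $q=0$ and $q=2\pi/N$. The unmodulated chain has the dispersion relation
$$s(k)=2|\sin(k/2)|,$$
so that $\Omega=2f_\alpha/f_{\rm cutoff}$, where $f_\alpha$ is the frequency of the torsional wave. The sinusoidal profile
\begin{equation}\label{eq:sin}
\kappa(\theta)=1+\delta\cos\theta,\qquad 0<\delta<1,\qquad \epsilon=\delta/2,
\end{equation}
corresponds to the single-harmonic approximation of Ref.~\cite{Li}. It can also be imposed exactly by shaping the relative angles of the cylinders.

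For each real $k$, the Bloch solutions $u_{n+N}=e^{ikN}u_n$ form a space of dimension $2N$. We call the chain \emph{stable} if, for every $k$, all $2N$ Floquet multipliers have modulus one. Otherwise some Bloch wave grows exponentially.

Choose $P'$ with $PP'\equiv1\pmod N$ and put $\tau=2\pi/(N\Omega)$. Since $K_{n+P'}(t+\tau)=K_n(t)$, the map
$$U(k):\ u_n(t)\mapsto e^{-ikP'}u_{n+P'}(t+\tau)$$
acts on the Bloch solutions, and $U(k)^N$ is the monodromy matrix \cite{Melkani}. We call $x$ an \emph{exponent} if $e^{-2\pi ix/N}$ is an eigenvalue of $U(k)$. There are $2N$ exponents modulo $N$, counted with multiplicity, and stability means that all are real. By continuity of eigenvalues, the stable values of $\Omega$ form a closed set. We need three further facts.
\begin{itemize}
\item[(i)] $U(k+2\pi)=U(k)$ and $U(k+q)=e^{-2\pi i/N}U(k)$. Thus the exponents at $k+q$ are those at $k$ increased by one.
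\item[(ii)] $\det U(k)=1$. Indeed, the flow preserves volume, and the shift acts by the same permutation on $e^{-ikn}u_n$ and on $e^{-ikn}\dot u_n$.
\item[(iii)] At $k=0$ the exponent $x=0$ is at least double, because of the solutions $u_n=1$ and $u_n=t$.
\end{itemize}

An eigenvector of $U(k)$ is $e^{ikn-i\Omega xt}$ times a $2\pi$-periodic function of $qn-\Omega t$. We write it as
$$u_n=\sum_{m\in\Z}\pm a_m\,e^{i(k+mq)(n+1/2)-i\Omega(x+m)t},$$
with the sign of $\sin[(k+mq)/2]$ in the $m$th term. Substitution in Eq.~\eqref{eq:eom} shows that $x$ is an exponent exactly when
\begin{equation}\label{eq:L}
L(k,x)={\rm diag}\big(\Omega^2(x+m)^2\big)-S\K S
\end{equation}
has a nontrivial kernel in $\ell^2(\Z)$. Here $S={\rm diag}(s_m)$, $s_m=s(k+mq)$ and $\K_{mm'}=\kappa_{m-m'}$. Since $L(k,x)^*=L(k,\bar x)$, nonreal exponents come in conjugate pairs.

For real $x$ the operator $L$ is self-adjoint with compact resolvent. Its eigenvalues $\mu_1\le\mu_2\le\dots$ are continuous in all parameters, and we denote by $\nu(k,x)$ the number of negative ones. These quantities are invariant under $(k,x)\mapsto(-k,-x)$ and under translations by the lattice $\Lambda$ generated by $(2\pi,0)$ and $(q,1)$. Note that $(0,N)\in\Lambda$. We call $k$ \emph{generic} if $k\notin(2\pi/N)\Z$, which means that no $s_m$ vanishes.

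\section{Rapidly modulated HPCs}\label{sec:fast}

We begin with a counting criterion. Suppose that there is an index $I$ such that
\begin{equation}\label{eq:count}
\text{for every generic $k$ there is $x\in(0,1)$ with}\quad \mu_I(k,0)<0<\mu_I(k,x).
\end{equation}
By translation, $\mu_I(k,\cdot)$ is then negative at all integers and positive somewhere between any two consecutive ones. This gives $2N$ distinct real exponents modulo $N$, which is all of them. Nongeneric $k$ follow by continuity, so Eq.~\eqref{eq:count} implies stability.

Let $\Omega_c$ be the least $\Omega$ such that for every $k$ some $x\in[0,1]$ has $L(k,x)\ge0$. Equivalently,
\begin{equation}\label{eq:Oc}
\Omega_c^2=\sup_k\ \inf_{0<x<1}\|G\K G\|,\qquad G={\rm diag}\Big(\frac{s_m}{|x+m|}\Big).
\end{equation}
For generic $k$, the operator $L$ has a negative diagonal entry at $x=0$ and at $x=1$. The point $x$ in the definition is therefore interior, and $L>0$ there once $\Omega>\Omega_c$. Hence Eq.~\eqref{eq:count} holds with $I=1$ for all $\Omega>\Omega_c$.

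To locate $\Omega_c$, we put
$$g=\max_k\,[s(k)+s(k-q)]=4\cos(q/4)\ge2\sqrt2 .$$
The maximum is attained at $k=\pi+q/2$, where $s_0=s_{-1}=g/2$. At this $k$, we test $L\ge0$ on the vector with $|a_0|=1-x$, $|a_{-1}|=x$, a suitable relative phase, and no other entries. This gives
$$2\Omega^2x^2(1-x)^2\ \ge\ \frac{g^2}{4}\big[x^2+(1-x)^2+2|\kappa_1|x(1-x)\big]\ \ge\ \frac{g^2}{2}\,x(1-x)(1+|\kappa_1|),$$
and hence $\Omega_c^2\ge g^2(1+|\kappa_1|)$.

For an upper bound, fix any $k$. The interval $[s(k)/g,\,1-s(k-q)/g]$ is nonempty. It meets $[1-1/\sqrt2,\,1/\sqrt2]$, because $s/g\le1/\sqrt2$. For $x$ in the intersection, the entries of $G$ satisfy
$$G_0^2,\ G_{-1}^2\le g^2,\qquad G_m^2\le\frac{4}{(2-1/\sqrt2)^2}<\frac{g^2}{3}\quad(m\ne0,-1).$$
In particular, $\Omega_c^2\le g^2\max\kappa$. For the profile \eqref{eq:sin} we can do better. With $r=Sa$ and $\lambda=\Omega^2/g^2$,
$$\langle a,La\rangle\ge(\lambda-1)\big(|r_0|^2+|r_{-1}|^2\big)+(3\lambda-1)\sum_{m\ne0,-1}|r_m|^2-2\epsilon\sum_m|r_m||r_{m+1}| .$$
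On the bond $(0,1)$ we use $2\epsilon|r_0||r_1|\le\frac12\epsilon^2|r_0|^2+2|r_1|^2$, and likewise on the bond $(-1,-2)$. On all other bonds we use $2|r_m||r_{m+1}|\le|r_m|^2+|r_{m+1}|^2$. The right side is then nonnegative for $\lambda=1+\epsilon+\epsilon^2/2$. We have proved the following.

\medskip\noindent
\textbf{(A)} \emph{For every profile, the chain is stable for all $\Omega\ge\Omega_c$, and $g^2(1+|\kappa_1|)\le\Omega_c^2\le g^2\max\kappa$. For the sinusoidal profile of any depth,}
\begin{equation}\label{eq:bounds}
4\cos\frac q4\,\sqrt{1+\frac\delta2}\ \le\ \Omega_c\ \le\ 4\cos\frac q4\,\sqrt{1+\frac\delta2+\frac{\delta^2}8}\, .
\end{equation}

The two sides of Eq.~\eqref{eq:bounds} differ by less than $4.1\%$. For $q=0$, their common first-order expansion $4(1+\delta/4)$ is the approximate condition of Ref.~\cite{Li}.

\section{Sinusoidally modulated HPCs}\label{sec:sin}

From now on the profile is \eqref{eq:sin}. Then $L$ is tridiagonal, with off-diagonal entries $-\epsilon s_ms_{m+1}$. For generic $k$ none of these vanishes. The Wronskian of two $\ell^2$ solutions of $La=0$ is constant and tends to zero at infinity, so the kernel has dimension at most one.

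Every nongeneric $k$ is equivalent under $\Lambda$ to $k=0$. There $L$ splits into the scalars $\Omega^2(x+lN)^2$ and the blocks $B(x+lN)$, $l\in\Z$, where $B(x)$ is the restriction of $L(0,x)$ to $1\le m\le N-1$. Each of these pieces has a kernel of dimension at most one. We call $\Omega$ \emph{regular} if no two pieces are singular at the same real $x$. For regular $\Omega$, the kernel of $L$ is thus at most one-dimensional at all real $(k,x)$.

The reflection $m\mapsto N-m$ shows that $B(x)$ and $B(-N-x)$ have the same spectrum. Consequently $\nu(0,0)$ is even. We define the \emph{sonic frequency} $\Omega_s$ as the largest $\Omega$ for which $B(0)$ is singular, with $\Omega_s=0$ if $N=1$. It tends to $s(q)$ as $\delta\to0$. In that limit it is the frequency at which the modulation moves with the phase speed of a free wave of wavenumber $q$. Since $s(mq)/m\le s(q)\le g/\sqrt2$, we have
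$$\Omega_s^2\le(1+\delta)\,s(q)^2<g^2<\Omega_c^2 .$$
If $\Omega>\Omega_s$, then $B(x)>0$ for $x\ge0$, and by reflection also for $x\le-N$. Such an $\Omega$ is therefore regular and has $\nu(0,0)=0$. If $\Omega<\Omega_s$, then $\nu(0,0)\ge2$. The frequency $\Omega_s$ itself is irregular.

Only finitely many frequencies above any positive number are irregular. To see this, let $b(x)=\det B(x)$. Irregularity requires that $b(lN)=0$ for some $l$, or that $b(x)$ and $b(x+lN)$ share a root for some $l\neq0$. Since $\|S\K S\|<8$, every complex root of $b$ lies within $\sqrt8/\Omega$ of $\{-1,\dots,1-N\}$. So only finitely many $l$ matter. For each of them, the condition is the vanishing of a polynomial in $\Omega$, namely $b(lN)$ or a resultant. The same bound on the roots shows that this polynomial is nonzero for large $\Omega$.

Now suppose that the chain is stable. For each $k$, we list the exponents with multiplicity as $\dots\le x_p(k)\le x_{p+1}(k)\le\dots$, so that $x_{p+2N}=x_p+N$. By (ii), the sum $x_1+\dots+x_{2N}$ is a multiple of $N$, and shifting the labels by one changes it by $N$. There is thus a unique labeling for which this sum vanishes, and it makes each $x_p$ continuous. Uniqueness and (i) give
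\begin{equation}\label{eq:branches}
x_p(k+2\pi)=x_p(k),\qquad x_{p+2}(k+q)=x_p(k)+1 .
\end{equation}
Let $I_p(k)=\nu(k,x_p(k))+1$ be the position of the zero eigenvalue in the spectrum of $L$. Where that eigenvalue is simple, its neighbors stay away from zero under small perturbations. Hence $I_p$ is locally constant there.

For regular $\Omega$, each $I_p$ is therefore constant on $\R$. Equation~\eqref{eq:branches} gives $I_{p+2}=I_p$. By (iii), two consecutive branches pass through the origin, so the even and the odd branches have the same index. Finally, $\nu(k,\cdot)$ is constant between consecutive exponents, and next to a simple zero eigenvalue in position $I$ it can only equal $I-1$ or $I$. This proves our central observation.

\medskip\noindent
\textbf{Two-value property.} \emph{Let $\Omega$ be regular and the chain stable, and put $I=\nu(0,0)+1$, an odd number. Then $\mu_I=0$ at every exponent, and $\nu(k,x)\in\{I-1,I\}$ for all real $k$ and $x$.}
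\medskip

Consider a stable chain with $\Omega>\Omega_s$. Then $I=1$, so $L\ge0$ at every exponent. Take a branch $x_p$ through the origin. If $x_p(k)$ equals an integer $l$, then $L$ has the diagonal entry $-s(k-lq)^2$, which forces $k\equiv lq\pmod{2\pi}$. The continuous periodic function $x_p$ thus takes each integer value at most once per period. It follows that $x_p$ does not change sign and that $|x_p|\le1$. By Eq.~\eqref{eq:branches}, either $x_p$ or $x_{p+2}$ takes all its values in $[0,1]$. Since $L\ge0$ along this branch, $\Omega\ge\Omega_c$. Together with (A), this gives the sharp criterion.

\medskip\noindent
\textbf{(B)} \emph{For every $q=2\pi P/N$, every depth $0<\delta<1$ and every $\Omega>\Omega_s$, the chain is stable if and only if $\Omega\ge\Omega_c$.}

\section{Slowly modulated HPCs}\label{sec:slow}

We first consider very slow modulations, regular or not. If the chain is stable, each $I_p$ is constant on $0<k<2\pi/N$. Consecutive indices differ by at most one, because the value of $\nu$ between two consecutive branches is adjacent to both. Also $I_{p+2N}=I_p$. Any two values of $\nu$ in this strip therefore differ by at most $N+1$, and $V(k)=\sum_{l=0}^{N-1}\nu(k,l)$ satisfies
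\begin{equation}\label{eq:V}
|V(\pi/N)-V(\pi/2N)|\le N(N+1).
\end{equation}

Let $H(k,\theta)\ge0$ be the $N\times N$ Bloch stiffness matrix of the chain frozen at the phase $\theta=\Omega t$. Fourier expansion identifies $\bigoplus_{l=0}^{N-1}L(k,l)$ with $-\Omega^2\partial_\theta^2-H(k,\theta)$ acting on $2\pi$-periodic functions. So $V(k)$ counts the negative eigenvalues of this operator, and Weyl's law gives
\begin{equation}\label{eq:weyl}
\lim_{\Omega\to0}\Omega V(k)=W(k,\delta)=\frac1\pi\int_0^{2\pi}{\rm tr}\sqrt{H(k,\theta)}\,d\theta .
\end{equation}
The limit is uniform for $0\le\delta\le1$. Indeed, we may cut the period into finitely many intervals, independent of $\delta$, on which $H$ is as nearly constant as we wish. Dirichlet--Neumann bracketing \cite{RS} then reduces the count to scalar problems $-\Omega^2\partial_\theta^2-\lambda$. On an interval of length $\ell$, each has $\ell\sqrt{\max(\lambda,0)}/(\pi\Omega)+O(1)$ negative eigenvalues.

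The function $W$ increases strictly on $0<k\le\pi/N$. This follows from
$${\rm tr}\sqrt H=\frac1\pi\int_0^\infty\log\det\Big(1+\frac H{\eta^2}\Big)d\eta,\qquad
\det(\eta^2+H)=R-2\cos(Nk)\prod_{n=1}^NK_n ,$$
where $R$ does not depend on $k$. The conclusion holds also at $\delta=1$, where $\prod K_n>0$ for almost every $\theta$. By continuity, $W(\pi/N,\delta)-W(\pi/2N,\delta)$ has a positive minimum on $0\le\delta\le1$. Equations~\eqref{eq:V} and \eqref{eq:weyl} are therefore incompatible for small $\Omega$.

\medskip\noindent
\textbf{(C)} \emph{For every $q=2\pi P/N$ there is $\Omega_*>0$ such that the chain is unstable for all $0<\Omega<\Omega_*$ and all depths $0<\delta<1$.}
\medskip

It remains to examine $\Omega_*\le\Omega\le\Omega_s$, which we do at small depth. Suppose that there are stable chains with regular frequencies in this range along a sequence $\delta\to0$. Their indices $I$ are odd, at least $3$, and bounded. Along a subsequence, $I$ is constant and $\Omega$ has a positive limit. At $\delta=0$ the operator $L$ is diagonal, with
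\begin{equation}\label{eq:nu0}
\nu(k,x)=\#\{m:\ \Omega|x+m|<s(k+mq)\}.
\end{equation}
Wherever the limiting $L$ is invertible, this function inherits the two values $I-1$ and $I$. Appendix~\ref{app:A} shows that this is impossible for odd $I\ge3$. Hence, at small depth, every stable frequency in the range is irregular. Combining this with (A), (B) and (C), we obtain the stability diagram up to a finite set.

\medskip\noindent
\textbf{(D)} \emph{For every $q=2\pi P/N$ there is $\delta_0>0$ such that, for each $0<\delta<\delta_0$, the stable frequencies consist of $[\Omega_c,\infty)$ and at most finitely many others. The latter are irregular and lie in $[\Omega_*,\Omega_s]$.}
\medskip

Neither the finite set nor the restriction to small depth can be removed from (D). The following two examples are proved in Appendices~\ref{app:B} and \ref{app:C}.

\medskip\noindent
\textbf{(E)} \emph{If $\pi/2<q\le\pi$ and $\delta$ is sufficiently small, the chain is stable at $\Omega=\Omega_s$, which is then an isolated stable frequency. If $q=\pi$, there is $\Omega_1<1$ such that the chain is stable whenever $\Omega_1\le\Omega\le\sqrt\delta<1$. This window lies below $\Omega_s=2$.}

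\section{An Application: Choosing the Gate Frequency}\label{sec:app}

Reference~\cite{Li} proposed using the torsional wave as the gate of a transistor-like switch. Result (A) gives a rule that excludes exponential growth in the bulk of such a device:
\begin{equation}\label{eq:rule}
f_\alpha\ \ge\ 2\cos(q/4)\,\sqrt{\max\kappa}\ f_{\rm cutoff}.
\end{equation}
Here $f_{\rm cutoff}$ is computed from the mean stiffness. The rule requires no expansion of the Hertzian stiffness in the angle. The factor $2\cos(q/4)$ equals $2$, $\sqrt3$ and $\sqrt2$ for $N=1$, $3$ and $2$, so a short modulation wavelength lowers the required frequency.

A slower gate can still be useful if the growth is weak, and standard perturbation theory gives the rate. For generic $k$, the equation $La=0$ becomes
\begin{equation}\label{eq:rec}
D_mr_m=\epsilon(r_{m-1}+r_{m+1}),\qquad r=Sa,\qquad D_m=\Omega^2(x+m)^2/s_m^2-1 .
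\end{equation}
Suppose that $s(k)+s(k+l q)=l\Omega$ has a simple root at a generic $k$, and that only $D_0$ and $D_l$ vanish at $x=-s(k)/\Omega$. Eliminating the other components gives
$$\big(D_0+O(\epsilon^2)\big)\big(D_l+O(\epsilon^2)\big)=\epsilon^{2l}\big(1+O(\epsilon^2)\big)\prod_{0<m<l}D_m^{-2},$$
with real-analytic corrections. By the implicit function theorem, both factors on the left vanish at a nearby real point $(k,x)$. Their $x$-derivatives there tend to $-2\Omega/s_0$ and $2\Omega/s_l$. At that wavenumber, the growth rate is therefore
\begin{equation}\label{eq:rate}
\Omega\,|{\rm Im}\,x|=\frac{\sqrt{s_0s_l}}{2\prod_{0<m<l}|D_m|}\Big(\frac\delta2\Big)^{l}\big(1+o(1)\big),\qquad\delta\to0 .
\end{equation}

As an example, Ref.~\cite{Li} reports stable dynamics for $N=3$ and $f_\alpha=3$ kHz. With the cutoff of $17$ kHz quoted there, $\Omega\approx0.35$, far below the threshold. For the profile \eqref{eq:sin} at small depth, (D) shows that all but finitely many frequencies in this range are unstable. However, $s(k)+s(k+lq)\ge\sqrt3>l\Omega$ for $l=1,2$. The first resonance thus has $l=3$, and its rate at a simple crossing is of order $\delta^3$. Such growth is easily missed in a chain of finite length observed for a finite time.

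\section{Conclusions and Future Challenges}\label{sec:end}

We obtained a stability threshold for an HPC under traveling modulation, and proved that for a sinusoidal profile it is exact throughout the supersonic range at every depth. At small depth it gives the entire stability diagram, up to finitely many frequencies. The lattice thus behaves oppositely to the nondispersive continuum: fast modulations are stable, and slow ones are unstable, though often only weakly.

Several questions remain. We have not classified the range $[\Omega_*,\Omega_s]$ at large depth, where (E) shows that stable windows exist. Our arguments give no explicit values for $\Omega_*$ and $\delta_0$, and we do not know whether the finite set in (D) can contain frequencies other than $\Omega_s$. The instability results use the sinusoidal profile, and higher harmonics of the stiffness change the coefficient in Eq.~\eqref{eq:rate}. Incommensurate modulations, boundaries, damping and nonlinear saturation also lie outside this analysis.

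\appendix

\section{Values of the unmodulated count}\label{app:A}

We work on the torus $\R^2/\Lambda$. The function \eqref{eq:nu0} jumps across the \emph{upper arcs} $x=-m+s_m/\Omega$ and the \emph{lower arcs} $x=-m-s_m/\Omega$. As $x$ increases, it falls by one at an upper arc and rises by one at a lower arc. The arcs have corners only at the origin of the torus. Assume that, off the arcs, $\nu$ takes only the values $I-1$ and $I$, with $I$ odd. We show that $I=1$.

A \emph{crossing} is a pair of arcs through a common point, both smooth there and with different slopes. Let $X_{\rm s}$ and $X_{\rm o}$ be the numbers of crossings on the torus between arcs of the same type and of opposite types. We compare them in two ways.

\emph{Global count.} Define
$$j=\#\{l\ge1: l\Omega<s(lq)\},\qquad j_0=\#\{l\ge1: l\Omega=s(lq)\},$$
$$C=\#\{l\ge1: l\Omega<4|\sin(lq/4)|\}+\#\{l\ge1: l\Omega<4|\cos(lq/4)|\}.$$
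Modulo $\Lambda$, a crossing involves the arcs $m=0$ and $m=l\ge1$, at some $k$ modulo $2\pi$.

Arcs of the same type meet where $s(k+lq)-s(k)=\pm l\Omega$, with one sign for each type. The left side has the extreme values $\pm s(lq)$ at its two corners. If $s(lq)\ne0$, its derivative is nonzero between them. Hence $X_{\rm s}=4j$.

Arcs of opposite types meet where $s(k)+s(k+lq)=l\Omega$. The left side consists of two strictly concave humps of heights $4|\sin(lq/4)|$ and $4|\cos(lq/4)|$, with the value $s(lq)$ at their ends. A hump contributes two crossings if $l\Omega$ lies strictly between $s(lq)$ and its height, and none otherwise. Each $l$ with $l\Omega\le s(lq)$ is counted twice in $C$. Hence $X_{\rm o}=2C-4j-4j_0$.

The reflection $(k,x)\mapsto(-k,-x)$ has four fixed points on the torus, which we call \emph{centers}. By Eq.~\eqref{eq:nu0}, with $l\ge1$,
\begin{align*}
\nu(0,0)&=2\#\{l\text{ even}: l\Omega<4|\sin(lq/4)|\}=2j,\\
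\nu(\pi,0)&=1+2\#\{l\text{ even}: l\Omega<4|\cos(lq/4)|\},\\
\nu(q/2,1/2)&=2\#\{l\text{ odd}: l\Omega<4|\sin(lq/4)|\},\\
\nu(\pi+q/2,1/2)&=2\#\{l\text{ odd}: l\Omega<4|\cos(lq/4)|\}.
\end{align*}
These values sum to $2C+1$. Since $\nu$ is lower semicontinuous, each is at most $I$, and by parity the last two are at most $I-1$. At $k=0$ and small $x>0$ we have $\nu=2j+j_0$, so $I\le2j+j_0+1$. Therefore
\begin{equation}\label{eq:global}
2C+1\le2j+3I-2\le8j+3j_0+1,\qquad\text{and so}\qquad X_{\rm o}\le X_{\rm s}-j_0 .
\end{equation}

\emph{Local count.} Suppose that two distinct arcs $m$ and $m'$ are tangent. Since $(s')^2=1-s^2/4$, we have $s_m=s_{m'}$, and so $x+m=-(x+m')$. The arcs are then of opposite types, and equality of their slopes gives $2k+(m+m')q\in2\pi\Z$. Thus $2(k,x)\in\Lambda$, and the point is a center.

At a center, the reflection matches each smooth arc with a tangent arc of the opposite type. If there are $w$ such pairs, they contribute $w(w-1)$ to each of $X_{\rm s}$ and $X_{\rm o}$.

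At any other intersection, the slopes are distinct, and the vertical order of the arcs reverses as $k$ passes the point. Because $\nu$ has only two values, the types alternate. The value of $\nu$ beneath the point is the same on both sides, so the two outermost arcs have the same type. There are thus $w+1$ arcs of one type and $w\ge1$ of the other. They contribute $w(w+1)$ to $X_{\rm o}$ and $w^2$ to $X_{\rm s}$.

It follows that $X_{\rm o}\ge X_{\rm s}$, with equality only if all crossings are at centers. Comparison with Eq.~\eqref{eq:global} forces $j_0=0$ and equality throughout. No smooth arc then passes through the origin, and $\nu\ge I-1$ at each of the other three centers. Directly above such a center, $\nu$ is larger by the number $w$ of tangent pairs, so $w\le1$. Hence $X_{\rm s}=0$ and $j=0$, which gives $I=1$.

\section{The stable sonic frequency}\label{app:B}

Let $\pi/2<q\le\pi$ and $\Omega=\Omega_s$. At $\delta=0$ we have $\Omega=s(q)>\sqrt2$, and the arcs of Appendix~\ref{app:A} meet only on $\Lambda$. Indeed, arcs of the same type require $l\Omega\le s(lq)$, so $l=1$ and they meet at a corner. Arcs of opposite types with $l=1$ also meet only at corners. For $l=2$, the higher hump reaches $2\Omega$ only at $k=-q$, which gives the point $(-q,-1)\in\Lambda$. For $l\ge3$ we have $l\Omega>4$.

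Away from $\Lambda$ the exponents are therefore simple. By conjugation symmetry and compactness, they stay real for small $\delta$ outside any fixed neighborhood of $\Lambda$. At the origin four exponents coincide, two from $m=0$ and one from each of $m=\pm1$. It suffices to find four real exponents nearby for small $k\ne0$ and small $\epsilon$.

Put $\omega=\Omega x$. Near $\omega=k=\epsilon=0$, we have $D_m>1$ for $|m|\ge2$ in Eq.~\eqref{eq:rec}, and $1/D_m$ is analytic. Eliminating the sites $m\ge2$ by a Neumann series replaces $D_1$ by an analytic function $h(\omega,k)=D_1+O(\epsilon^2)$. The choice $\Omega=\Omega_s$ means that $h(0,0)=0$. Eliminating $m\le-2$ likewise replaces $D_{-1}$ by $h(-\omega,-k)$. With $h_\pm=h(\pm\omega,\pm k)$, the exponents solve
$$\big(\omega^2/s(k)^2-1\big)h_+h_--\epsilon^2(h_++h_-)=0 .$$
Set $\omega=ck$. Then $h_\pm=\pm k\,h_{\rm o}+k^2h_{\rm e}$, where $h_{\rm o}$ and $h_{\rm e}$ are analytic in $(c,k)$ and continuous in $\epsilon$. After division by $k^2$, the equation reads
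$$\Phi(c)=\big(c^2k^2/s(k)^2-1\big)\big(k^2h_{\rm e}^2-h_{\rm o}^2\big)-2\epsilon^2h_{\rm e}=0 .$$
Let $v=\cos(q/2)\in[0,1/\sqrt2)$. At $k=\epsilon=0$, the expansion $s(q+k)=\Omega+vk-\Omega k^2/8+O(k^3)$ gives $h_{\rm o}=2(c-v)/\Omega$, and $h_{\rm e}=1/4$ at $c=v$.

For small $k\neq0$ and $\epsilon$, the function $h_{\rm o}$ thus has a zero $c_0$ near $v$, and $\Phi(c_0)<0$. Moreover, $\Phi$ is close to $4(1-c^2)(c-v)^2/\Omega^2$ on $|c|\le2$. Its signs at $c=-2,\,-0.9,\,c_0,\,0.9,\,2$ are therefore $-,+,-,+,-$. This gives four real exponents and proves stability. The frequency is isolated by (D).

\section{The stable window at large depth}\label{app:C}

Let $q=\pi$. We verify Eq.~\eqref{eq:count} with $I=3$. Put $y=s(k)^2$ and $z=4-y$, so that $s_m^2$ equals $y$ for even $m$ and $z$ for odd $m$. Both are positive for generic $k$. We first take $\delta=\Omega=1$, and write $\K_1$ for the corresponding matrix $\K$. In terms of $r=Sa$, which we may take real, the form of $L$ is
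$$Q=\sum_md_mr_m^2-\langle r,\K_1r\rangle=\sum_m(d_m-1)r_m^2-\sum_mr_mr_{m+1},\qquad d_m=(x+m)^2/s_m^2 .$$

\emph{Three negative directions at $x=0$.} On even vectors supported in $|m|\le2$,
$$Q=-(r_0+r_1)^2+2\Big[\Big(\frac1z-\frac12\Big)r_1^2-r_1r_2+\frac zy\,r_2^2\Big].$$
The bracket has determinant $-z/(4y)<0$, so there are two negative even directions. On odd vectors, $Q$ is twice the same bracket with $\frac12$ replaced by $1$, which gives a third. For $\Omega^2\le\delta<1$ we have $\K\ge\delta\K_1$, so the form of $L$ is at most $\delta Q$. Hence $\mu_3(k,0)<0$.

\emph{Positivity in codimension two.} The symmetry $(k,x)\mapsto(\pi-k,1-x)$ exchanges $y$ and $z$, so we may assume $y\le2$. Take
$$x=\tfrac45-\tfrac3{20}y\in\big[\tfrac12,\tfrac45\big],$$
and restrict $Q$ to the subspace $(\K_1r)_0=(\K_1r)_{-1}=0$. We solve these constraints for $r_0$ and $r_{-1}$, and drop the nonnegative terms $d_0r_0^2+d_{-1}r_{-1}^2$. This leaves a tridiagonal form on the sites $\dots,-3,-2,1,2,\dots$. Its diagonal entries are $d_m-\frac23$ for $m=1,-2$ and $d_m-1$ otherwise. Its off-diagonal entries are $-\frac16$ between the sites $-2$ and $1$, and $-\frac12$ otherwise.

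We eliminate sites from both ends using $|rr'|\le p\,r^2+r'^2/(4p)$, and denote by $p_m$ the coefficient left at site $m$. Since $d_m>9/4$ for $m\ge3$ and for $m\le-5$, we may take $p_m=1$ there. Using $y\le2$, we find
\begin{align*}
p_2&\ge d_2-\tfrac54\ge3.75/y, & d_1&=\tfrac9{400}\tfrac{(12-y)^2}{4-y}\ge0.81+0.0675\,y,\\
p_{-4}&\ge d_{-4}-\tfrac54\ge7.5/y, & d_{-3}&=\tfrac{(2.2+0.15y)^2}{4-y}\ge1.21+0.4675\,y .
\end{align*}
It follows that
$$p_1\ge d_1-\tfrac23-\tfrac y{15}>\tfrac17,\qquad p_{-3}\ge d_{-3}-1-\tfrac y{30}\ge0.2+0.43\,y,$$
$$p_{-2}\ge\frac{(1.2+0.15y)^2}{y}-\frac23-\frac1{0.8+1.72\,y}>\frac15 .$$
For the last step, the middle expression decreases on $(0,2]$ and exceeds $0.22$ at $y=2$. Thus $p_1p_{-2}>\frac1{35}>\frac1{36}$, and the form is positive.

All $p_m$ exceed $\frac17$ and the final inequality is strict. The argument therefore survives the subtraction of a small constant from the diagonal, uniformly in $y$. Since $r_0$ and $r_{-1}$ are fixed linear combinations of $r_1$ and $r_{-2}$, we obtain $Q\ge\gamma\|r\|^2$ on the subspace, with $\gamma>0$ independent of $k$. For general $(\delta,\Omega)$, the form of $L$ on the same subspace is at least $(\Omega^2\gamma-\|\K-\Omega^2\K_1\|)\|r\|^2$. This is positive when $\Omega_1\le\Omega\le\sqrt\delta<1$ and $\Omega_1$ is close enough to $1$. Hence $\mu_3(k,x)>0$, and Eq.~\eqref{eq:count} holds.

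\end{document}
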